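\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{An elementary proof of the consistency of high-dimensional data augmentation in PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Radoji\v{c}i\'c and Virta that their data augmentation estimator recovers the latent dimension of a high-dimensional PCA model. The original proof imports the phase transition of spiked eigenvalues and eigenvectors, the Marchenko--Pastur law and a delocalization theorem for the noise eigenvectors. Ours assumes no result of random matrix theory and uses no resolvents. The eigenvalue limits come from the norm of one explicit bidiagonal matrix, and the eigenvector limits, for signal and noise alike, follow by differentiation.
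\end{abstract}

\section{Introduction}\label{sec:intro}

In this work, we give a simpler proof of a consistency theorem for dimension estimation in principal component analysis. The estimator in question descends from the predictor augmentation of \cite{luo2021}, where simulated noise variables are appended to the data and one records how much weight each sample eigenvector places on them. \cite{rv2025} showed that this method can fail when the numbers of observed and simulated variables are proportional to the sample size. They proposed a corrected estimator and established its consistency in their Theorem~4, which is our subject.

Their argument is brief because its hard steps are quoted. The limits of the signal eigenvalues and eigenvectors, which go back to \cite{bbp2005}, \cite{baik2006} and \cite{paul2007}, are taken from \cite{yao2015}, as is the Marchenko--Pastur law. The first noise eigenvector is more delicate, since its eigenvalue is not separated from the bulk. It is handled with Theorem~2.17 of \cite{bkyy2016}, which rests on an isotropic local law. Other routes to spiked limits also start from substantial results. The determinant method of \cite{bgn2012} takes the limiting spectral distribution and the convergence of the spectral edge as inputs, and \cite{bcsv2024} and \cite{kunisky2026} rely on sharp matrix concentration inequalities and free probability.

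The proof given here has three parts. (i) We rotate the data into a band matrix and replace its entries by constants. The result splits into separate bidiagonal matrices, one for each eigenvalue of interest, whose limiting norms follow from the inequality $2xy\le x^2+y^2$. (ii) We differentiate the limit of the sum of the leading eigenvalues with respect to the variance of the signal. This gives the weight of each leading eigenvector on the signal coordinates. No spectral gap is needed, so the noise eigenvectors require no separate treatment. (iii) We divide the remaining weight between the observed and the simulated noise by symmetry.

Each part builds on an earlier idea. The band form is due to \citet[Section~2.2]{bv2016}, who used it for fluctuations near the critical point. It extends the reductions of \cite{trotter1984}, \cite{silverstein1985} and \cite{de2002}. \cite{silverstein1985} obtained extreme eigenvalue limits from the bidiagonal form in the absence of spikes, and \cite{virag2014} explains the rank-one transition through the limit of a tridiagonal model. Recovering an eigenvector from the derivative of its eigenvalue is the classical Hellmann--Feynman principle, which \cite{bcsv2024} apply to the top eigenvector of a spiked model with the same difference quotients as ours. Part~(iii) is the argument of \cite{rv2025}. What we add is the first-order splitting of the band form, with the leading noise directions treated as spikes of size zero, and the differentiation of eigenvalue sums in place of the top eigenvalue. Together these make all of the quoted theorems unnecessary.

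Section~\ref{sec:setting} fixes the model and the estimator. Section~\ref{sec:asymp} states the limits of the eigenvalues and eigenvectors, and Section~\ref{sec:consistency} the consistency theorem. All proofs are given in full in Appendix~\ref{sec:proofs}.

\section{Model and the estimator}\label{sec:setting}

Let $x_{1,n},\ldots,x_{n,n}$ be independent draws from $\mathcal{N}_{p_n}(\mu_n,\Sigma_n)$, where $\Sigma_n$ has the eigenvalues
\[
\lambda_1+\sigma^2\ge\cdots\ge\lambda_d+\sigma^2>\sigma^2=\cdots=\sigma^2 .
\]
The dimension $d\ge1$, the spikes $\lambda_j$ and the noise variance $\sigma^2>0$ are fixed. As in the theorem of \cite{rv2025}, $\sigma^2$ is known. Unlike them, we allow ties among the spikes.

The augmented observations are $z_{i,n}=(x_{i,n}',\sigma s_{i,n}')'$, where the $s_{i,n}\sim\mathcal{N}_{r_n}(0,I_{r_n})$ are independent of each other and of the data. We work in the regime
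\[
p_n/n\to\gamma_p\in(0,\infty),\qquad r_n/n\to\gamma_r\in(0,\infty),\qquad \gamma:=\gamma_p+\gamma_r .
\]
Write $\tau_{j,n}$ and $\tilde\tau_{j,n}$ for the $j$th largest eigenvalues of the sample covariance matrices of the original and the augmented data, respectively. Let $u_{j,n}$ be a unit eigenvector belonging to $\tilde\tau_{j,n}$, and let $u_{j,n,C}$ consist of its last $r_n$ coordinates.

The estimator of \cite{rv2025} is built from the debiasing function
\[
f_n(\tau)=\tfrac12\{\tau-\sigma^2(1+p_n/n)\}+\tfrac12\big[\{\tau-\sigma^2(1+p_n/n)\}^2-4\sigma^4p_n/n\big]_+^{1/2},
\]
where $[a]_+=\max\{a,0\}$, and the adjusted norms
\begin{equation}\label{eq:h}
h_{j,n}=\frac{f_n(\tau_{j,n})\{f_n(\tau_{j,n})+(p_n/n+r_n/n)\sigma^2\}}{f_n(\tau_{j,n})+\sigma^2}\,\|u_{j,n,C}\|^2 .
\end{equation}
For a fixed search bound $K$, the estimate $d_n$ is a minimizer of $h_{j+1,n}-h_{j,n}$ over $j=1,\ldots,K$. Its consistency is claimed under the following condition on the signal strength.

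\begin{assumption}\label{assu:main}
We have $\lambda_d>\sigma^2\sqrt{\gamma}$.
\end{assumption}

\section{Asymptotics of the eigenvalues and eigenvectors}\label{sec:asymp}

The two results of this section hold without Assumption~\ref{assu:main}. The limits in them are known from the works cited in Section~\ref{sec:intro}, and our contribution is their proof. To cover signal and noise with one formula, we set $\theta_j=\lambda_j/\sigma^2$ for $j\le d$ and $\theta_j=0$ for $j>d$. For $c>0$ and $\theta\in\mathbb{R}$, define
\begin{equation}\label{eq:psi}
\psi_c(\theta)=(1+\ell)(1+c/\ell),\qquad\text{where }\ell=\theta\vee\sqrt{c}:=\max\{\theta,\sqrt c\}.
\end{equation}
The function $\psi_c$ is non-decreasing and differentiable everywhere, with $\psi_c'(\theta)=1-c/\ell^2$. It is constant for $\theta\le\sqrt c$.

\begin{theorem}\label{theo:values}
For every fixed $j\ge1$, as $n\to\infty$,
\[
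\tau_{j,n}\to_p\sigma^2\psi_{\gamma_p}(\theta_j)\qquad\text{and}\qquad\tilde\tau_{j,n}\to_p\sigma^2\psi_\gamma(\theta_j).
\]
\end{theorem}

The limits of the eigenvector norms are expressed through the function
\[
w(x)=\frac{x(x+\gamma)}{x+1},\qquad x>0,
\]
which is strictly increasing and satisfies $w(\sqrt\gamma)=\gamma$.

\begin{theorem}\label{theo:vectors}
For every fixed $j\ge1$, as $n\to\infty$,
\[
\|u_{j,n,C}\|^2\to_p\frac{\gamma_r}{w(\theta_j\vee\sqrt\gamma)} .
\]
\end{theorem}

\begin{remark}
Theorems~\ref{theo:values} and~\ref{theo:vectors} contain Theorem~1 of \cite{rv2025} and the fixed-index part of their Theorem~2. The rest of their Theorem~2 concerns quantiles of the bulk. It is not needed for consistency, and we do not reprove it.
\end{remark}

\section{High-dimensional consistency of the estimator}\label{sec:consistency}

The first factor in \eqref{eq:h} is an estimate of $\sigma^2w(\theta_j\vee\sqrt{\gamma_p})$. For a strong spike it therefore cancels the denominator in Theorem~\ref{theo:vectors}, while for a noise direction it falls short. The next result makes this precise. Its second part is Theorem~4 of \cite{rv2025}, and the corollary is their Corollary~1.

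\begin{theorem}\label{theo:main}
For every fixed $j\ge1$, as $n\to\infty$,
\begin{equation}\label{eq:hlimit}
h_{j,n}\to_p\sigma^2\gamma_r\,\frac{w(\theta_j\vee\sqrt{\gamma_p})}{w(\theta_j\vee\sqrt{\gamma})} .
\end{equation}
In particular, under Assumption~\ref{assu:main}, $h_{j+1,n}-h_{j,n}\to_p0$ for every fixed $j\ne d$, and
\[
h_{d+1,n}-h_{d,n}\to_p\frac{-\sigma^2\gamma_r^2}{(\sqrt{\gamma_p}+1)(\gamma_p+\gamma_r)}<0 .
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Under Assumption~\ref{assu:main}, $d_n\to_pd$ for every fixed $K>d$.
\end{corollary}

\begin{remark}
Formula \eqref{eq:hlimit} also describes weaker signals. Suppose that $d=1$ and $\sqrt{\gamma_p}<\theta_1\le\sqrt\gamma$, so that Assumption~\ref{assu:main} fails. Then $h_{2,n}-h_{1,n}$ tends to $\sigma^2(\gamma_r/\gamma)\{w(\sqrt{\gamma_p})-w(\theta_1)\}<0$ and the later differences tend to zero. A single spike is thus estimated consistently whenever $\lambda_1>\sigma^2\sqrt{\gamma_p}$, whatever the value of $\gamma_r$.
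\end{remark}

\appendix

\section{Proofs of the main results}\label{sec:proofs}

We write $\|M\|$ for the operator norm of a matrix and $s_j(M)$ for its $j$th largest singular value. Besides basic properties of the normal distribution, we use two textbook facts of linear algebra.
\begin{itemize}
\item Weyl's inequality \citep[Chapter~3]{hj1991}: $|s_j(M+E)-s_j(M)|\le\|E\|$, and $s_2(M+E)\le\|M\|$ if $E$ has rank at most one.
\item The maximum principle of \cite{fan1949}: if $M$ is symmetric and $v_1,\ldots,v_k$ are orthonormal, then $\sum_{j\le k}v_j'Mv_j$ is at most the sum of the $k$ largest eigenvalues of $M$.
\end{itemize}

We begin with the usual normalizations. Dividing the data by $\sigma$, we take $\sigma=1$. Rotating the $p_n$ observed coordinates changes neither the eigenvalues nor $\|u_{j,n,C}\|$, so we take $\Sigma_n$ diagonal with decreasing entries. Centering turns $n$ normal observations into $N=n-1$ independent ones with mean zero, and the choice between the divisors $n$ and $N$ does not affect any limit. Each of the two sample covariance matrices thus has the form $Z'Z$, with
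\begin{equation}\label{eq:Z}
Z=N^{-1/2}G\Delta,\qquad \Delta=\mathrm{diag}\big(\sqrt{1+\theta_1},\ldots,\sqrt{1+\theta_m}\big),\qquad m/N\to c,
\end{equation}
where $G$ is an $N\times m$ matrix of independent standard normal variables. Here $(m,c)=(p_n,\gamma_p)$ for the original data and $(m,c)=(p_n+r_n,\gamma)$ for the augmented data.

The function $\psi_c$ enters through the following computation.

\begin{lemma}\label{lem:J}
For $\theta\ge0$ and $c>0$, the infinite bidiagonal matrix
\[
J_\theta=\begin{pmatrix}\sqrt{1+\theta}&\sqrt c&&\\&1&\sqrt c&\\&&1&\ddots\\&&&\ddots\end{pmatrix},
\]
acting on square-summable sequences, satisfies $\|J_\theta\|^2=\psi_c(\theta)$.
\end{lemma}

\begin{proof}
Let $\ell=\theta\vee\sqrt c$. Since $2\sqrt c\,v_iv_{i+1}\le(c/\ell)v_i^2+\ell v_{i+1}^2$,
\begin{align*}
\|J_\theta'v\|^2&=(1+c)\|v\|^2+\theta v_1^2+2\sqrt c\sum_{i\ge1}v_iv_{i+1}\\
&\le(1+c+c/\ell+\ell)\|v\|^2-(\ell-\theta)v_1^2\;\le\;\psi_c(\theta)\|v\|^2 .
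\end{align*}
If $\theta>\sqrt c$, equality holds for $v_i=(\sqrt c/\theta)^i$. If $\theta\le\sqrt c$, let $v$ consist of $L$ ones followed by zeros. Then $\|J_\theta'v\|^2/\|v\|^2\ge1+c+2\sqrt c\,(1-1/L)$, which tends to $\psi_c(\theta)$ as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:values}]
We show that $s_j(Z)^2\to_p\psi_c(\theta_j)$ for every model of the form \eqref{eq:Z}. Fix $k\ge\max\{j,d\}$ and let $N,m>k$.

\textbf{Step 1: band form.} Starting from $G$, do the following for $i=1,\ldots,\min\{N,m\}$ in turn.
\begin{itemize}
\item[(a)] Transform the rows $i,\ldots,N$ orthogonally so that the part of column $i$ lying in them becomes $(*,0,\ldots,0)'$ with $*\ge0$.
\item[(b)] If $i+k\le m$, transform the columns $i+k,\ldots,m$ orthogonally so that the part of row $i$ lying in them becomes $(*,0,\ldots,0)$ with $*\ge0$.
\end{itemize}
Later rounds do not change row $i$ or column $i$, since they act there only on zeros. At the start of round $i$, the block with both indices at least $i$ has independent standard normal entries. This follows by induction: the transformation in (a) is chosen from the first column of the block, so it preserves the joint law of the other columns, and the one in (b) is then chosen from the first row, so it preserves the joint law of the other rows. We end with $B=UGV$, where $U,V$ are orthogonal and the only non-zero entries of $B$ are
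\[
B_{i,i}\sim\chi_{N-i+1},\qquad B_{i,i+q}\sim\mathcal{N}(0,1)\quad(0<q<k),\qquad B_{i,i+k}\sim\chi_{m-k-i+1},
\]
for those positions that lie within the $N\times m$ matrix. No column transformation involves the first $k\ge d$ columns. Hence $V$ commutes with $\Delta$, and $UZV=N^{-1/2}B\Delta$.

\textbf{Step 2: removing the randomness.} Let $D$ be obtained from $B$ by replacing each $\chi_\nu$ entry by $\sqrt\nu$ and each normal entry by zero. The entries of $B-D$ have fourth moments at most $60$, because
\[
\mathrm{E}(\chi_\nu-\sqrt\nu)^4\le\nu^{-2}\,\mathrm{E}(\chi_\nu^2-\nu)^4=12+48/\nu .
\]
They occupy $k+1$ diagonals of length at most $N$, so $\|B-D\|$ is at most $k+1$ times the largest of their absolute values, and $\mathrm{E}\|B-D\|^4\le60(k+1)^5N$. Thus $N^{-1/2}\|B-D\|\to_p0$. By Weyl's inequality, we may replace $Z$ with the non-random matrix $N^{-1/2}D\Delta$.

\textbf{Step 3: splitting.} This matrix is supported on the positions $(i,i)$ and $(i,i+k)$. Grouping its rows and columns by their residues modulo $k$ makes it a direct sum of $k$ rectangular bidiagonal matrices $D_1,\ldots,D_k$, where $D_a$ has the rows and columns $a,a+k,a+2k,\ldots$. Pad $D_a$ with zeros to an infinite matrix. From the degrees of freedom in Step~1, we have entrywise
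\[
D_a\to J_{\theta_a}\qquad\text{and}\qquad0\le D_a\le\kappa_nJ_{\theta_a},\qquad\text{where }\kappa_n=1\vee\sqrt{m/(cN)}\to1 .
\]
The norm of a non-negative matrix increases with its entries, so $\|D_a\|\le\kappa_n\|J_{\theta_a}\|$. Testing on finitely supported vectors gives $\liminf\|D_a\|\ge\|J_{\theta_a}\|$. Moreover, $D_a$ is bounded entrywise by $\kappa_nJ_0$ once its first entry is set to zero, which is a change of rank one. By Lemma~\ref{lem:J} and Weyl's inequality,
\[
s_1(D_a)^2\to\psi_c(\theta_a)\qquad\text{and}\qquad s_2(D_a)^2\le\kappa_n^2\psi_c(0).
\]
The singular values of the direct sum are those of its blocks, apart from zeros. As $\psi_c(\theta_1)\ge\cdots\ge\psi_c(\theta_k)\ge\psi_c(0)$, the square of the $j$th largest of them tends to $\psi_c(\theta_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:vectors}]
Let $Z$ be the matrix \eqref{eq:Z} for the augmented data, let $P$ be the projection onto the first $d$ coordinates, and drop the index $n$ from $u_{j,n}$ and $\tilde\tau_{j,n}$. Almost surely, the $\min\{N,m\}$ leading eigenvalues of $Z'Z$ are positive and distinct, so that $u_j$ is unique up to sign. Indeed, the determinant and the discriminant of the smaller of $Z'Z$ and $ZZ'$ are polynomials in the entries of $Z$ that do not vanish identically.

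\textbf{Step 1: the signal coordinates.} Fix $k\ge1$ and let $F_n(t)$ be the sum of the $k$ largest eigenvalues of $Z(I+tP)Z'$. For small $|t|$, the matrix $Z(I+tP)^{1/2}$ is again of the form \eqref{eq:Z}, with the spikes $\theta_j+t(1+\theta_j)$, $j\le d$. By Theorem~\ref{theo:values},
\[
F_n(t)\to_pF(t):=\sum_{j\le k}\psi_\gamma\{\theta_j+t(1+\theta_j)\},
\]
where the terms with $j>d$ are correct because $\psi_\gamma$ is constant near zero. The vectors $v_j=\tilde\tau_j^{-1/2}Zu_j$ are orthonormal and satisfy $Z'v_j=\tilde\tau_j^{1/2}u_j$. Inserting them into the maximum principle gives
\[
F_n(t)\ge F_n(0)+tT_{k,n},\qquad\text{where }T_{k,n}=\sum_{j\le k}\tilde\tau_j\|Pu_j\|^2 .
\]
Using this for both signs of $t$, we get, for small $t>0$,
\[
\frac{F_n(0)-F_n(-t)}{t}\le T_{k,n}\le\frac{F_n(t)-F_n(0)}{t}.
\]
Letting first $n\to\infty$ and then $t\to0$ shows that $T_{k,n}\to_pF'(0)=\sum_{j\le k}(1+\theta_j)\psi_\gamma'(\theta_j)$. We now subtract the cases $k=j$ and $k=j-1$, with $T_{0,n}=0$, and divide by $\tilde\tau_j\to_p\psi_\gamma(\theta_j)$. With $\ell=\theta_j\vee\sqrt\gamma$, this yields
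\begin{equation}\label{eq:signal}
\|Pu_j\|^2\to_p\frac{(1+\theta_j)\psi_\gamma'(\theta_j)}{\psi_\gamma(\theta_j)}=\frac{1-\gamma/\ell^2}{1+\gamma/\ell}=1-\frac{\gamma}{w(\ell)},
\end{equation}
all three expressions being zero when $\theta_j\le\sqrt\gamma$.

\textbf{Step 2: the noise coordinates.} Transforming the last $m-d$ columns of $Z$ by an independent, uniformly distributed orthogonal matrix preserves the law of $Z$. It keeps the norm of the last $m-d$ coordinates of $u_j$ and makes their direction uniform. Hence $\|u_{j,n,C}\|^2$ has the law of $(1-\|Pu_j\|^2)Y_n$, where
\[
Y_n=\frac{g_1^2+\cdots+g_{r_n}^2}{g_1^2+\cdots+g_{m-d}^2}
\]
for independent standard normal $g_i$. The law of large numbers gives $Y_n\to_p\gamma_r/\gamma$, and the claim follows from \eqref{eq:signal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main} and Corollary~\ref{cor:main}]
Let $\ell=\theta_j\vee\sqrt{\gamma_p}$. Theorem~\ref{theo:values} gives $\tau_{j,n}-(1+p_n/n)\to_p\ell+\gamma_p/\ell$. Since $(\ell+\gamma_p/\ell)^2-4\gamma_p=(\ell-\gamma_p/\ell)^2$ and $\ell\ge\gamma_p/\ell$, it follows that $f_n(\tau_{j,n})\to_p\ell$. The first factor in \eqref{eq:h} therefore tends to $w(\ell)$, and Theorem~\ref{theo:vectors} gives \eqref{eq:hlimit} for $\sigma=1$. Undoing the scaling multiplies $h_{j,n}$ by $\sigma^2$.

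Under Assumption~\ref{assu:main}, the ratio in \eqref{eq:hlimit} equals one for all $j\le d$. For all $j>d$ it equals
\[
\frac{w(\sqrt{\gamma_p})}{w(\sqrt\gamma)}=\frac{\gamma_p+\gamma\sqrt{\gamma_p}}{\gamma(\sqrt{\gamma_p}+1)}=1-\frac{\gamma_r}{\gamma(\sqrt{\gamma_p}+1)} .
\]
This gives the stated limits of the differences. Of the first $K$ differences, only the $d$th has a negative limit and the others tend to zero, so the probability that $d_n=d$ tends to one.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Baik et~al.(2005)]{bbp2005}
Baik, J., G.~Ben~Arous, and S.~P\'ech\'e (2005). Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Annals of Probability} 33, 1643--1697.

\bibitem[Baik and Silverstein(2006)]{baik2006}
Baik, J. and J.~W. Silverstein (2006). Eigenvalues of large sample covariance matrices of spiked population models. \emph{Journal of Multivariate Analysis} 97, 1382--1408.

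\bibitem[Bandeira et~al.(2024)]{bcsv2024}
Bandeira, A.~S., G.~Cipolloni, D.~Schr\"oder, and R.~van Handel (2024). Matrix concentration inequalities and free probability II. Two-sided bounds and applications. arXiv:2406.11453.

\bibitem[Benaych-Georges and Nadakuditi(2012)]{bgn2012}
Benaych-Georges, F. and R.~R. Nadakuditi (2012). The singular values and vectors of low rank perturbations of large rectangular random matrices. \emph{Journal of Multivariate Analysis} 111, 120--135.

\bibitem[Bloemendal et~al.(2016)]{bkyy2016}
Bloemendal, A., A.~Knowles, H.-T. Yau, and J.~Yin (2016). On the principal components of sample covariance matrices. \emph{Probability Theory and Related Fields} 164, 459--552.

\bibitem[Bloemendal and Vir\'ag(2016)]{bv2016}
Bloemendal, A. and B.~Vir\'ag (2016). Limits of spiked random matrices II. \emph{Annals of Probability} 44, 2726--2769.

\bibitem[Dumitriu and Edelman(2002)]{de2002}
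Dumitriu, I. and A.~Edelman (2002). Matrix models for beta ensembles. \emph{Journal of Mathematical Physics} 43, 5830--5847.

\bibitem[Fan(1949)]{fan1949}
Fan, K. (1949). On a theorem of Weyl concerning eigenvalues of linear transformations I. \emph{Proceedings of the National Academy of Sciences} 35, 652--655.

\bibitem[Horn and Johnson(1991)]{hj1991}
Horn, R.~A. and C.~R. Johnson (1991). \emph{Topics in Matrix Analysis}. Cambridge University Press.

\bibitem[Kunisky(2026)]{kunisky2026}
Kunisky, D. (2026). Lehner's operator norm formulas, semidefinite programming, and spiked matrix models. arXiv:2606.14687.

\bibitem[Luo and Li(2021)]{luo2021}
Luo, W. and B.~Li (2021). On order determination by predictor augmentation. \emph{Biometrika} 108, 557--574.

\bibitem[Paul(2007)]{paul2007}
Paul, D. (2007). Asymptotics of sample eigenstructure for a large dimensional spiked covariance model. \emph{Statistica Sinica} 17, 1617--1642.

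\bibitem[Radoji\v{c}i\'c and Virta(2025)]{rv2025}
Radoji\v{c}i\'c, U. and J.~Virta (2025). Dimension estimation in PCA model using high-dimensional data augmentation. arXiv:2502.04220. Published as: Dimension estimation in a spiked covariance model using high-dimensional data augmentation, \emph{Biometrika} 112, asaf052. Theorem numbers refer to the arXiv version.

\bibitem[Silverstein(1985)]{silverstein1985}
Silverstein, J.~W. (1985). The smallest eigenvalue of a large dimensional Wishart matrix. \emph{Annals of Probability} 13, 1364--1368.

\bibitem[Trotter(1984)]{trotter1984}
Trotter, H.~F. (1984). Eigenvalue distributions of large Hermitian matrices; Wigner's semi-circle law and a theorem of Kac, Murdock, and Szeg\H{o}. \emph{Advances in Mathematics} 54, 67--82.

\bibitem[Vir\'ag(2014)]{virag2014}
Vir\'ag, B. (2014). Operator limits of random matrices. In \emph{Proceedings of the International Congress of Mathematicians, Seoul 2014}. arXiv:1804.06953.

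\bibitem[Yao et~al.(2015)]{yao2015}
Yao, J., S.~Zheng, and Z.~Bai (2015). \emph{Large Sample Covariance Matrices and High-Dimensional Data Analysis}. Cambridge University Press.

\end{thebibliography}

\end{document}
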